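\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Wall laws at a rough surface with slip:\\ an exact criterion, the optimal rate, and large fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

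\begin{document}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flow in a plane channel with a Lipschitz wall that is rough at scale $\eps$ and carries a slip condition. For stationary ergodic walls, we give a necessary and sufficient condition for an effective Navier law to hold with error $o(\eps)$. The estimate is uniform over all microscopic slip lengths. For any non-flat wall with a finite range of dependence, the error is $O(\eps^{3/2}|\ln\eps|^{1/2})$, and an example shows that this is optimal. If the wall is uniformly rough, or the microscopic slip length is small, the results hold for every flux. This improves the theorems of Dalibard and G\'erard-Varet \cite{DG}.
\end{abstract}

{\em Keywords:} {\small Wall laws, slip condition, stochastic homogenization, Hardy inequality}

\section{Introduction}

Roughness affects a viscous flow in two opposite ways. It can stop a fluid that would slide along a flat surface. It also creates a boundary layer, above which the fluid appears to slip. A {\em wall law} is a condition on a smooth fictitious boundary that accounts for both effects. Our purpose is to determine how rough a wall must be for such a law to hold, and how accurate the law then is.

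\medskip
We use the model of \cite{DG}. Let $\om:\R\to(-1,0)$ be $K$-Lipschitz, let $0<\eps\le1/2$, and set
$$\Om=\R\times(0,1),\quad \Sigma=\R\times\{0\},\quad R=\{\om(y_1)<y_2<0\},\quad \Gamma=\{y_2=\om(y_1)\}.$$
With $R^\eps=\eps R$, $\Gamma^\eps=\eps\Gamma$ and $\Om^\eps=\Om\cup\Sigma\cup R^\eps$, the flow solves
\begin{equation}\label{NS}\tag{NS$^\eps$}
\left\{\begin{aligned}
&-\Delta u+u\cdot\na u+\na p=0,\quad \operatorname{div}u=0\quad\text{in }\Om^\eps,\\
&u|_{x_2=1}=0,\quad \int_{\sigma^\eps}u_1=\phi,\\
&u\cdot\nu=0,\quad u_\tau=2\lambda\,(D(u)\nu)_\tau\quad\text{on }\Gamma^\eps.
\end{aligned}\right.
\end{equation}
Here $\sigma^\eps$ is a cross-section, $\nu$ is the inward normal, $D(u)$ is the symmetric gradient, and $\lambda\in[0,\infty]$ is the microscopic slip length. (The parameter $\lambda^\eps$ of \cite{DG} is our $2\lambda$.) The shear flow in $\Om$ with flux $\phi$ and Navier condition $u_1=b\,\pa_2u_1$ on $\Sigma$ is
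\begin{equation}\label{uN}
u^N_b=u^0+\frac{6\phi b}{1+4b}\,\Pi(x_2)e_1,\qquad u^0=6\phi x_2(1-x_2)e_1,\quad \Pi(x_2)=1-4x_2+3x_2^2 .
\end{equation}
The Poiseuille flow $u^0$ is extended by zero below $\Sigma$. Errors are measured in the norm of \cite{DG}, and we need its analogue on the line:
$$\|f\|_*^2=\sup_{r\ge1}\frac1r\int_{\Om\cap\{|x_1|<r\}}|f|^2,\qquad \cN_L(f)^2=\sup_{r\ge L}\frac1r\int_{-r}^r|f|^2 .$$

\medskip
Most of what is known concerns adherent walls, $\lambda=0$. The Navier law was derived for periodic roughness in \cite{APV,JM}, and for ergodic roughness in \cite{BG,GM}. G\'erard-Varet \cite{GV} obtained the mean square error $O(\eps^{3/2}|\ln\eps|^{1/2})$ for small flux and for walls that are bounded in $C^{2,\alpha}$ and have a finite range of dependence. Rates in three-dimensional random pipes are due to Higaki, Lu and Zhuge \cite{HLZ}.

For slipping walls, it was shown in \cite{CFS,BFNW} that roughness enforces no-slip in the limit; see \cite{BFN} for a description of the possible limits by capacitary measures. To our knowledge, the best error estimates at random slipping walls are still those of Dalibard and G\'erard-Varet \cite{DG}. They take a small flux, and assume for fields tangent to $\Gamma$ one of the inequalities
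$$\text{(H')}\quad\|w\|_{L^2(R)}\le\mathcal C\|\na w\|_{L^2(R)},\qquad\qquad \text{(H'')}\quad\|w\|_{L^2(R)}\le\mathcal C\|D(w)\|_{L^2(R)}.$$
Their conclusions are the following.
\begin{enumerate}
\item Under (H'), the no-slip law has error $O(\eps)$.
\item Under (H''), for ergodic $\om$ and fixed $\lambda$, a Navier law has error $o(\eps)$ almost surely.
\end{enumerate}
These hypotheses are uniform along the wall. They exclude every profile with arbitrarily long flat parts, however rare these are.

\medskip
We replace them by a measure of how easily the fluid slides over a given stretch of wall. The trace of a tangent field has the form $g\,(1,\om')$. Accordingly, set
$$[g]^2=\iint_{\R^2}\frac{|g(t)-g(t')|^2}{|t-t'|^2}\,dt\,dt',\qquad [g]_\om^2=[g]^2+[\om'g]^2,$$
and, for $L\ge1$,
$$s_L(t)=1+\sup\Big\{\frac{(\int g)^2}{L\,[g]_\om^2}\ :\ 0\ne g\in L^2(\R),\ g=0\text{ outside }(t-L,t+L)\Big\}.$$
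We consider three conditions, each weaker than the previous one:
\begin{gather}
\|g\|_{L^2}^2\le\mathcal C\,[g]_\om^2\quad\text{for all }g\in L^2(\R),\tag{U}\label{U}\\
\lim_{M\to\infty}\ \limsup_{L\to\infty}\ \cN_L\big((s_L-M)_+\big)=0,\tag{E}\label{E}\\
\sup_{L\ge1}\ \cN_L(s_L)<\infty.\tag{B}\label{B}
\end{gather}
Condition \eqref{U} is the trace form of (H'). Condition \eqref{E} says that $s_L^2$ is equi-integrable.

The proofs provide positive thresholds $\phi_0(K)$, $\delta_0(K,\phi)$ and $\eps_0(K,\phi,\mathcal C)$. We call $(\phi,\eps,\lambda)$ {\em admissible} in each of the following cases:
\begin{itemize}
\item[(a)] $|\phi|\le\phi_0$, with $\eps$ and $\lambda$ arbitrary;
\item[(b)] $\phi$ is arbitrary and $\eps+\lambda\le\delta_0$;
\item[(c)] $\phi$ and $\lambda$ are arbitrary, \eqref{U} holds, and $\eps\le\eps_0$.
\end{itemize}
All statements below refer to admissible parameters. The first is deterministic.

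\begin{theorem}\label{th1}
System \eqref{NS} has a solution $u^\eps$, which is unique in a ball of $H^1_{uloc}(\Om^\eps)$ centred at $u^0$, of radius depending only on $K$ and $\phi$.

(i) If \eqref{U} holds, or if $\lambda\le\ell_0\eps$ for a fixed $\ell_0$, then, uniformly in $\lambda$,
$$\|u^\eps-u^0\|_{H^1_{uloc}(\Om^\eps)}\le C\sqrt\eps,\qquad \|u^\eps-u^0\|_{L^2_{uloc}(\Om)}\le C\eps.$$

(ii) If \eqref{B} holds, then $\sup_\lambda\|u^\eps-u^0\|_*=O(\eps)$. Conversely, if $\|u^\eps-u^0\|_*=O(\eps)$ as $\eps\to0$ for one $\phi\neq0$ and one fixed $\lambda\in(0,\infty]$, then \eqref{B} holds.
\end{theorem}

For small flux, $u^\eps$ is the solution of \cite{DG}. Our main result characterizes the walls for which the conclusion of \cite[Theorem 2]{DG} is true.

\begin{theorem}\label{th2}
Let $\om$ be stationary and ergodic. There is a deterministic, continuous, nondecreasing function $\alpha:[0,\infty]\to(0,\infty]$, finite on $[0,\infty)$, such that the following are equivalent.

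(i) Condition \eqref{E} holds almost surely.

(ii) $\alpha(\infty)<\infty$ and, almost surely, for every $\phi$,
\begin{equation}\label{main}
\sup_\lambda\big\|u^\eps-u^N_{\eps\alpha(\lambda/\eps)}\big\|_*=o(\eps).
\end{equation}

(iii) Almost surely, there are $\phi\ne0$, $\lambda\in(0,\infty]$ and $\beta\ge0$, independent of $\eps$, such that $\|u^\eps-u^N_{\eps\beta}\|_*=o(\eps)$.

\noindent If the supremum is restricted to $\lambda\le\ell_0\eps$ with $\ell_0<\infty$, then \eqref{main} holds without \eqref{E}.
\end{theorem}

Condition \eqref{E} can be checked with the explicit length
$$\rho(t)=1+\frac1{V(t)},\qquad V(t)=\int_\R\frac{|\om'(t)-\om'(t')|^2}{|t-t'|^2}\,dt'\in[0,\infty].$$
It holds if $\E\rho^2<\infty$, and it can fail although $\E\rho^p<\infty$ for all $p<2$. In particular, ergodicity and non-flatness do not suffice for the Navier law.

We say that $\om$ has a {\em finite range of dependence} if, for some $\kappa$, its restrictions to $(-\infty,0]$ and $[\kappa,\infty)$ are independent. In that case non-flatness does suffice.

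\begin{theorem}\label{th3}
Let $\om$ be stationary and non-constant, with a finite range of dependence. For every $\phi$, every $p<\infty$ and all small $\eps$,
$$\sup_\lambda\Big(\E\big\|u^\eps-u^N_{\eps\alpha(\lambda/\eps)}\big\|_*^p\Big)^{1/p}\le C\eps^{3/2}|\ln\eps|^{1/2}.$$
There is such a process for which, for every $\phi\ne0$ and all small $\eps$,
$$\inf_\lambda\ \E\inf_{b\ge0}\|u^\eps-u^N_b\|_*\ge c\,\eps^{3/2}|\ln\eps|^{1/2},\qquad c>0.$$
\end{theorem}

Even for $\lambda=0$, this removes the smoothness and small flux assumptions of \cite{GV}, and shows that the logarithm is needed.

Two limitations remain at large flux. Uniqueness is only local, and we do not treat walls violating \eqref{U} when $\lambda$ is not small. A long flat stretch is then a large perturbation of the channel, as in Leray's problem, which is open \cite{GGKRS}. The large flux results rest on the injectivity of the steady Orr--Sommerfeld operator, due to McLeod and extended by Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS}.

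\medskip
Section \ref{s2} discusses the roughness conditions. Theorem \ref{th1} is proved in Section \ref{s3}, where the problem is also reduced to a linear one. Section \ref{s4} studies this linear boundary layer, and Section \ref{s5} contains the proofs of Theorems \ref{th2} and \ref{th3}.

\section{The roughness assumptions}\label{s2}

We write $\jb t=(1+t^2)^{1/2}$. Constants may depend on $K$ and $\phi$, but not on $\eps$ or $\lambda$ unless this is indicated. If $g$ vanishes outside an interval of length $2L$, then $\|g\|_{L^2}^2\le CL[g]^2$. Hence $1\le s_L\le CL$, and \eqref{E} implies \eqref{B}.

\subsection{A Hardy inequality, and examples}

The next lemma is a quantitative form of an argument of Filonov, presented in \cite{Co}.

\begin{lemma}\label{hardy}
For $g\in L^2(\R)$, one has $\int Vg^2\le(1+K^2)[g]_\om^2$. Consequently,
\begin{equation}\label{srho}
s_L(t)\le\frac CL\int_{t-L}^{t+L}\rho .
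\end{equation}
\end{lemma}

\begin{proof}
Square the identity
$$g(t)\big(\om'(t')-\om'(t)\big)=(\om'g)(t')-(\om'g)(t)-\om'(t')\big(g(t')-g(t)\big),$$
divide by $|t-t'|^2$ and integrate. Then \eqref{srho} follows by Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{examples}
(i) If $\sup\om<0$ and (H') holds for tangent fields in $H^1(R)$, then \eqref{U} holds. Under \eqref{U}, $s_L$ is bounded uniformly in $L$, so that \eqref{E} holds.

(ii) If $\om$ is stationary ergodic and $\E\rho^2<\infty$, then \eqref{E} holds almost surely.

(iii) Under the assumptions of Theorem \ref{th3}, $\|\rho\|_{L^\infty(-1,0)}$ has moments of all orders.

(iv) There is a stationary ergodic $\om$ with $\E\rho^p<\infty$ for all $p<2$, for which \eqref{E} fails almost surely. There is also a non-constant one for which \eqref{B} fails.
\end{proposition}

\begin{proof}
(i) Lift $g(1,\om')$ to a field $w\in H^1(R)$ with $\|\na w\|_{L^2}\le C[g]_\om$, and apply the trace theorem in $R$ and (H'). The second assertion follows from Cauchy--Schwarz.

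(ii) By \eqref{srho} and Jensen's inequality, $\cN_L((s_L-CM)_+)\le C\cN_L((\rho-M)_+)$. By Birkhoff's theorem, $\cN_L((\rho-M)_+)^2\to2\E(\rho-M)_+^2$ as $L\to\infty$.

(iii) A bounded affine function is constant. So, for some $T$, $\om$ fails to be affine on $[0,T]$ with positive probability. Let $J_j=j(T+\kappa)+[0,T]$ for $j\ge0$. The variables $\min_c\int_{J_j}|\om'-c|^2$ are i.i.d.\ and exceed some $\eta>0$ with positive probability. The first index $j$ at which this happens is geometric, and $V\ge c(1+j)^{-2}$ on $(-1,0)$.

(iv) Divide $\R$ by a stationary renewal process into cells of length $2T$, where $\Prob(T=n)=cn^{-4}$ for integers $n\geq1$. Put $\om=-\frac12$ on the first half of each cell. On the second half $[t_0,t_0+T]$, put $\om(t)=-\frac12-\frac12\operatorname{dist}(t-t_0,\Z)$. This process is ergodic, and $\rho\le CT$ on each cell. For the cell containing $0$, the law of $T$ is proportional to $n^{-3}$. Hence $\E\rho^p<\infty$ for $p<2$.

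With probability at least $cL^{-2}$, the wall is flat on $(-L,L)$, and then $s_L(0)\ge cL$ by scaling. Birkhoff's theorem gives, for each $M$ and all large integers $L$,
$$\cN_L((s_L-M)_+)^2\ge2\E(s_L(0)-M)_+^2\ge c'>0,$$
with $c'$ independent of $M$. If $n^{-4}$ is replaced by $n^{-3}$, the same argument gives $\cN_L(s_L)^2\ge cL$.
\end{proof}

\subsection{Trace inequalities}

Let $\ell=\lambda/\eps$. We call a locally $H^1$ field {\em tangent} if $w\cdot\nu=0$ on $\Gamma$; when $\ell=0$ we require $w=0$ on $\Gamma$. Terms containing $\ell^{-1}$ are omitted when $\ell\in\{0,\infty\}$. For $L\ge1$, set
\begin{gather*}
I_L(t)=(t-\tfrac L2,t+\tfrac L2),\qquad Q_L(t)=\{|y_1-t|<L,\ \om(y_1)<y_2<L\},\\
\cE(w;Q)=\int_Q|\na w|^2+\ell^{-1}\int_{\Gamma\cap\pa Q}|w|^2,\\
w^\sharp(t)=\sup_{\om(t)\le y_2\le0}|w(t,y_2)|\ \le\ |w(t,\om(t))|+\int_{\om(t)}^0|\pa_2w|\,dy_2 .
\end{gather*}
By the trace theorem and Lemma \ref{hardy}, tangent fields in $H^1(\{y_2>\om(y_1)\})$ satisfy
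\begin{equation}\label{hardyw}
\int_\R\frac{(w^\sharp)^2}{\rho}\le C\int|\na w|^2,\qquad\text{and}\qquad\int_\R(w^\sharp)^2\le C(1+\mathcal C)\int|\na w|^2\ \text{ under \eqref{U}}.
\end{equation}

\begin{lemma}\label{trace}
There is $c_0=c_0(K)>0$ with the following property. Let $I=I_L(t)$, $Q=Q_L(t)$, and let $w\in H^1(Q)$ be tangent. If $s_L(t)\le c_0L$, or if $w$ vanishes on the top of $Q$, then
$$\Big(\int_Iw^\sharp\Big)^2\le CL\,s_L(t)\,\cE(w;Q),\qquad\int_I(w^\sharp)^2\le CL\,\cE(w;Q).$$
\end{lemma}

\begin{proof}
Let $g(1,\om')$ be the trace of $w$. Its $H^{1/2}$ seminorm on the doubled interval $2I$ is at most $C\|\na w\|_{L^2(Q)}$. The same holds for $|g|(1,\om')$, because $(a,b)\mapsto(|a|,b\operatorname{sgn}a)$ is Lipschitz on the cone $|b|\le K|a|$. Let $\bar g$ be the mean of $|g|$ on $I$. The fractional Poincar\'e inequality gives
$$L^{-1}\|g\|_{L^2(2I)}^2\le C\big(\|\na w\|_{L^2(Q)}^2+\bar g^2\big).$$
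Take a cut-off $\chi\ge0$ equal to $1$ on $I$ and supported in $\frac32I$. Using $\chi|g|$ in the definition of $s_L$, we find
$$L^2\bar g^2\le CL\,s_L(t)\big(\|\na w\|_{L^2(Q)}^2+\bar g^2\big).$$
If $s_L(t)\le c_0L$ with $c_0$ small, it follows that $\bar g\le C\|\na w\|_{L^2(Q)}$. If $w$ vanishes on the top of $Q$, this bound comes from vertical integration. Inserting it in the two displays proves the lemma.
\end{proof}

\begin{remark}\label{friction}
One always has $\int_I(w^\sharp)^2\le C(1+\ell)\cE(w;Q)$. So, for $\ell\le\ell_0<\infty$, Lemma \ref{trace} holds with $s_L$ replaced by the constant $1+\ell_0$. The upper bounds on the flow proved below use $s_L$ only through that lemma. They therefore remain valid with this replacement, for which \eqref{B} and \eqref{E} are trivial.
\end{remark}

\section{Estimates for the no-slip law}\label{s3}

\subsection{The Stokes problem}

We rescale by $y=x/\eps$ and put $H=1/\eps$, $\mathcal D=\{\om(y_1)<y_2<H\}$. Let $\cV$ be the space of tangent fields $w=\na^\perp\Phi=(\pa_2\Phi,-\pa_1\Phi)$ such that $\Phi\in H^2(\mathcal D)$, $\Phi=0$ on $\pa\mathcal D$, and $w=0$ at $y_2=H$. Let $\cV_{uloc}$ be its uniformly local version. Fields are extended by zero when needed. Set
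$$a(v,w)=2\int D(v):D(w)+\ell^{-1}\int_\Gamma v\cdot w,\qquad\|w\|_a^2=a(w,w).$$
Korn's inequality above a Lipschitz graph \cite{Ni} states that $\|\na w\|_{L^2}\le C(K)\|D(w)\|_{L^2}$ for $w\in H^1$. Together with Poincar\'e's inequality on vertical segments, it gives
\begin{equation}\label{korn}
H^{-2}\|\Phi\|_{L^2}+H^{-1}\|w\|_{L^2}+\|\na w\|_{L^2}\le C\|w\|_a,\qquad w\in\cV.
\end{equation}
We localize through the stream function, writing
$$\chi\circ w=\na^\perp(\chi\Phi).$$
On $\Gamma$ one has $\chi\circ w=\chi w$. Thus the friction term never produces a commutator, which is why our estimates are uniform in $\ell$.

The first lemma is a weighted form of the estimates of \cite{LS}. Let $m_t(y_1)=e^{-\gamma\jb{(y_1-t)/H}}$.

\begin{lemma}\label{weighted}
Let $0<\gamma\le\gamma_0(K)$, and let $F$ be a linear form with $|F(m_t\circ w)|\le\|F\|_t\|w\|_a$ on $\cV$. There is a unique $v$ with $m_t\circ v\in\cV$ such that $a(v,w)=F(w)$ for all compactly supported $w\in\cV$. It does not depend on $t$, and
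$$\int_{\mathcal D}m_t^2|\na v|^2+\ell^{-1}\int_\Gamma m_t^2|v|^2\le C\|F\|_t^2 .$$
The same holds in the flat channel with no-slip conditions.
\end{lemma}

\begin{proof}
By \eqref{korn}, for $u,w\in\cV$,
\begin{equation}\label{conj}
|a(m_t^{-1}\circ u,m_t\circ w)-a(u,w)|\le C\gamma\|u\|_a\|w\|_a .
\end{equation}
Apply the Lax--Milgram lemma to $u=m_t\circ v$. Compactly supported fields are dense in $\cV$, and the class $\{v:m_t\circ v\in\cV\}$ is independent of $t$.
\end{proof}

Above $\Sigma$ we use a Poisson formula. Set
$$p_h(t)=\frac h{t^2+h^2},\qquad G_h(t)=\frac{2h}{\pi(t^2+h^2)^2}\begin{pmatrix}t^2&th\\th&h^2\end{pmatrix}.$$

\begin{lemma}\label{poisson}
Let $\Psi\in H^2_{uloc}(\R\times(0,H))$ be biharmonic, with $\Psi=\pa_2\Psi=0$ at $y_2=H$. Then $v=\na^\perp\Psi$ satisfies
$$v(\cdot,h)=P_h*\big(v_1,v_2,\Psi/H\big)(\cdot,0),\qquad0<h<H.$$
The $2\times3$ matrix $HP_h(t)$ depends only on $(t/H,h/H)$, and
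$$|P_h|+h|P_h'|\le Cp_h,\qquad|P_h(t)-(G_h(t),0)|\le\frac{Ch}{H^2+t^2}.$$
\end{lemma}

\begin{proof}
By scaling, take $H=1$. Suppose first that $\Psi\in H^2$. The half-plane solution with the same data has Fourier transform
$$(1+|\xi|h)e^{-|\xi|h}\,\widehat\Psi(\xi,0)+he^{-|\xi|h}\,\widehat v_1(\xi,0),$$
and its velocity is $G_h*v(\cdot,0)$. Each of the two multipliers must be corrected by a solution of $(\pa_h^2-\xi^2)^2f=0$ with $f=\pa_hf=0$ at $h=0$, and with exponentially small data at $h=1$. These corrections are smooth in $(|\xi|,h)\in[0,\infty)\times[0,1]$ and decay exponentially with all their derivatives. After two integrations by parts on each half-line, their kernels and all derivatives of these are $O(\jb t^{-2})$. The corresponding velocity kernels vanish at $h=0$, so they are $O(h\jb t^{-2})$, as are their $t$-derivatives.

For $\Psi\in H^2_{uloc}$, truncate the data and pass to the limit with Lemma \ref{weighted}.
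\end{proof}

Since $|\Psi(\cdot,0)|\le v^\sharp$, any $v\in\cV_{uloc}$ that solves the homogeneous Stokes system above $\Sigma$ obeys
\begin{equation}\label{pb}
|v(\cdot,h)|\le C\,p_h*v^\sharp,\qquad 0<h<H.
\end{equation}
We also record that $\cN_H(f(\cdot+t))\le(1+|t|/H)^{1/2}\cN_H(f)$, whence
\begin{equation}\label{conv}
\cN_H(k*f)\le\cN_H(f)\int(1+|t|/H)^{1/2}|k(t)|\,dt .
\end{equation}

\medskip
Define the {\em boundary layer} $v=\na^\perp\Psi$ and a remainder $z$, both in $\cV_{uloc}$, by
\begin{equation}\label{BL}\tag{BL}
a(v,w)=\int_\Sigma w_1,\qquad a(z,w)=\frac2H\int_\Sigma\Phi ,
\end{equation}
for compactly supported $w=\na^\perp\Phi\in\cV$. In the original variables, integration by parts gives $2\int D(u^0):D(w)=-6\phi\int_\Sigma(w_1+2\Phi)$. Hence the solution of \eqref{NS} without the convection term is exactly
\begin{equation}\label{uS}
u^S=u^0+6\phi\eps\,(v+z)(\cdot/\eps).
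\end{equation}
We write $\tn f=\|f(\cdot/\eps)\|_*$ and $S(t)=H^{-1}\int m_t^2s_H$. Note that $c\le S\le CH$, that $\cN_H(S)\le C\cN_H(s_H)$, and that $S$ varies by a bounded factor on intervals of length $H$.

Lemma \ref{trace} with $L=H$, integrated over the centre of the interval, gives
$$\int m_t\,w^\sharp\le C(HS(t))^{1/2}\|w\|_a,\qquad w\in\cV.$$
Thus, by Lemma \ref{weighted},
\begin{equation}\label{energy}
\cE(v;Q_H(t))\le CHS(t),\qquad\cE(z;Q_H(t))\le\frac{CS(t)}H,\qquad\tn z^2\le\frac{C\,\cN_H(s_H)}H .
\end{equation}

Let $\mathsf e$ be the measure on $\R$ such that $\mathsf e(J)$ is the integral defining $a(v,v)$, restricted to $y_1\in J$. For $\chi\in C_c^\infty(\R)$, put
$$\chi_t=\chi\Big(\frac{\cdot-t}H\Big),\qquad n_\chi(t)=\frac1H\|v\|_{L^2(\mathcal D\cap\{y_1\in\operatorname{supp}\chi_t\})},\qquad r_\chi=\Big(\frac SH\Big)^{1/2}n_\chi .$$
By \eqref{energy}, $n_\chi^2\le C_\chi HS$. Testing \eqref{BL} with $\chi_t\circ v$ gives
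\begin{equation}\label{balance}
\Big|\int\chi_t\,d\mathsf e-\int_\Sigma\chi_tv_1\Big|\le C_\chi H\,r_\chi(t).
\end{equation}

The next proposition compares $v$ with $s_L$ in both directions.

\begin{proposition}\label{stokes}
(i) Let $A=\sup_L\cN_L(s_L)$, and let $\bar v_L(t)$ be the mean of $v^\sharp$ on $I_L(t)$. Then $\cN_H(\bar v_H)\le CA$, and
$$\cN_H(v(\cdot,h))^2\le CA^2\Big(\frac H{2+h}\Big)^{1/2},\qquad-1<h<H.$$
In particular, $\tn v\le CA$ and $\cN_H(n_\chi)\le C_\chi A$.

(ii) Let $\lambda>0$ and $n(t)=H^{-1}\|v\|_{L^2((t-3H,t+3H)\times(0,H))}$. Then
$$s_H\le C_\lambda\big(1+n+H^{-1/2}S\big).$$
\end{proposition}

\begin{proof}
(i) Consider the dyadic subintervals of $I_H(t)$ of length at least $1$. For $J=I_L(t')$, write $s(J)=s_L(t')$ and $Q_J=Q_L(t')$. Call $J$ {\em good} if $s(J)\le c_0|J|$ or $J=I_H(t)$. Set $\sigma_L(t)^2=\sum_{|J|=L}s(J)^2$, so that $\cN_H(\sigma_L)\le CA(H/L)^{1/2}$.

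If $J$ is good and has length $L$, Lemma \ref{trace} gives $(\int_Jv^\sharp)^2\le CL\sigma_L\,\cE(v;Q_J)$. Group the other intervals of length $L$ according to their smallest good ancestor $J^*$. One child $J'$ of $J^*$ is not good, so $|J^*|\le Cs(J')$. The sum of $(\int_Jv^\sharp)^2$ over the group is therefore at most
$$L\int_{J^*}(v^\sharp)^2\le CL\,|J^*|\,\cE(v;Q_{J^*})\le CL\,\sigma_{|J'|}\,\cE(v;Q_{J^*}).$$
The boxes of one generation lie in $Q_H(t)$ and have bounded overlap. By \eqref{energy},
$$\frac1{LH}\sum_{|J|=L}\Big(\int_Jv^\sharp\Big)^2\le CS(t)\sum_{L\le L'\le H}\sigma_{L'}(t),$$
where $L'$ runs over the dyadic lengths. The left-hand side is an average of translates of $\bar v_L^2$ by at most $H$. Averaging in $t$ and using Cauchy--Schwarz, we get
$$\cN_H(\bar v_L)^2\le CA^2(H/L)^{1/2}.$$

For $h\ge2$, choose $L$ with $L\le h\le2L$. Then $p_h*v^\sharp\le Cp_h*\bar v_L$, and we conclude by \eqref{pb} and \eqref{conv}. On the last generation, $\int_J(v^\sharp)^2\le C(\int_Jv^\sharp)^2+C\cE(v;Q_J)$. Hence $\cN_H(v^\sharp)^2\le CA^2H^{1/2}$, which covers $h<2$.

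\smallskip
(ii) Let $g$ vanish outside $(t-H,t+H)$, with $[g]_\om<\infty$, and let $J=(t-2H,t+2H)$. Lift $g(1,\om')$ to a field vanishing for $y_1\notin J$ and at $y_2=H$. Its divergence has mean zero, and can be removed by Bogovskii's operator on $\mathcal D\cap\{y_1\in J\}$, whose norm depends only on $K$. This gives $w\in\cV$, supported over $\bar J$, with
$$\|w\|_a^2\le C(1+H/\ell)[g]_\om^2=C_\lambda[g]_\om^2,\qquad\Big|\int_\Sigma w_1-\int g\Big|\le CH^{1/2}[g]_\om .$$
Testing \eqref{BL} with $w$ yields $s_H(t)\le C_\lambda(1+\mathsf e(J)/H)$.

Take $0\le\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and $\theta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $\zeta=\frac12\chi_t(y_1)\theta(y_2/H)y_2^2$. As $\Psi$ is biharmonic above $\Sigma$, we have $\int_{y_2>0}\Delta\Psi\Delta\zeta=0$. Thus
$$\Big|\int_\Sigma\chi_tv_1\Big|=\Big|\int_{y_2>0}\na\Psi\cdot\na\Delta\zeta\Big|\le CHn(t).$$
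Lemma \ref{trace} and \eqref{energy} bound the contribution of $R$ to $n_\chi$, giving $n_\chi\le n+CS^{1/2}$. Since $S\le CH$, \eqref{balance} now gives $\mathsf e(J)/H\le C(n+H^{-1/2}S)$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{nonlinear}
For admissible parameters, the solution $u^\eps$ of Theorem \ref{th1} exists, and
\begin{equation}\label{H1}
\|u^\eps-u^0\|^2_{H^1(\Om^\eps\cap\{|x_1-x|<1\})}\le C\eps S(x/\eps),\qquad x\in\R.
\end{equation}
There is $b_0=b_0(K,\phi)>0$ such that
\begin{align}
\|u^\eps-u^N_b\|_*&\le C\|u^S-u^N_b\|_*+C\eps^{3/2}\cN_H(s_H),\qquad0\le b\le b_0,\label{red1}\\
\|u^S-u^N_b\|_*&\le C\|u^\eps-u^N_b\|_*+C\eps^{3/2}\cN_H(s_H),\qquad b\ge0.\label{red2}
\end{align}
\end{proposition}

\begin{proof}
We return to the original variables, keeping the notation $a$, $\cV$, $w^\sharp$ and $m_x$. Let $\delta$ be the best constant in $\|w^\sharp\|_{L^2}^2\le\delta\|w\|_a^2$ on $\cV$. By \eqref{korn}, Remark \ref{friction} and \eqref{hardyw},
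$$\delta\le C,\qquad\delta\le C(\eps+\lambda),\qquad\delta\le C(1+\mathcal C)\eps\ \text{ under \eqref{U}}.$$
So admissibility ensures that either $\phi$ is small, or $\delta$ is small in terms of $K$ and $\phi$. Let $\cS G$ be the solution given by Lemma \ref{weighted} for $F(w)=\int G:\na w$. The weak form of \eqref{NS}, for $q=u^\eps-u^0$, is
\begin{equation}\label{fixed}
q-\cT q=u^S-u^0+\cS(q\otimes q),\qquad\cT q=\cS(q\otimes u^0+u^0\otimes q).
\end{equation}

{\em Step 1. The linearized operator.} The field $\cT q$ depends only on $q|_\Om$, so $\cT$ acts on $L^2(\Om)$ by restriction. Let $\cT_0$ be its analogue for the flat no-slip channel. The difference $\cT q-\cT_0q$ solves the homogeneous Stokes system in $\Om$, with the boundary data of $\cT q$. Lemma \ref{poisson} gives, in operator norm,
$$\|\cT-\cT_0\|\le C(K)|\phi|\delta^{1/2}.$$

After Fourier transform in $x_1$, $\cT_0$ becomes a family of compact operators on $L^2(0,1)^2$. They depend continuously on $\xi$, and have norm at most $C(K)|\phi|/\jb\xi$. The stream function $\psi\in H^2_0(0,1)$ of a fixed vector solves
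$$(\pa_2^2-\xi^2)^2\psi=6i\phi\xi\big(U(\psi''-\xi^2\psi)-U''\psi\big),\qquad U=x_2(1-x_2).$$
This forces $\psi=0$, by McLeod's argument \cite[Proposition 1]{GGKRS}. Indeed, put $\sigma=\psi/U$, multiply by $\bar\sigma$, integrate, and take real parts:
$$\int_0^1\Big(U\big(|\sigma''|^2+2\xi^2|\sigma'|^2+\xi^4|\sigma|^2\big)+4|\sigma'|^2+2\xi^2|\sigma|^2\Big)+|\sigma'(0)|^2+|\sigma'(1)|^2=0.$$
By the Fredholm alternative, $I-\cT_0$ has a bounded inverse. So does $I-\cT$, uniformly for admissible $\eps$ and $\lambda$.

By \eqref{conj} and \eqref{korn}, $\|m_x\cT m_x^{-1}-\cT\|\le C(K)\gamma|\phi|$. We now fix $\gamma=\gamma(K,\phi)$ small, and independent of $\phi$ when $|\phi|\le\phi_0$. Then $I-\cT$ is invertible for each norm $\|m_x\cdot\|_{L^2(\Om)}$, uniformly in $x$. These norms are equivalent, so the inverse does not depend on $x$. The map $f\mapsto f+\cT(I-\cT)^{-1}(f|_\Om)$ then inverts $I-\cT$ for the norms $\|m_x\cdot\|_{H^1(\Om^\eps)}$, and hence in $H^1_{uloc}(\Om^\eps)$.

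\smallskip
{\em Step 2. Existence.} Lemma \ref{weighted} gives $\|u^S-u^0\|_{H^1_{uloc}}\le C|\phi|\delta^{1/2}$. Sobolev's inequality on unit slices gives
$$\|m_x\,q\otimes q'\|_{L^2}\le C\|q\|_{H^1_{uloc}}\|m_xq'\|_{H^1}.$$
Thus \eqref{fixed} is solved by contraction in a fixed small ball of $H^1_{uloc}$. The solution satisfies
$$\|q\|_{H^1_{uloc}}\le C|\phi|\delta^{1/2},\qquad\|m_xq\|_{H^1}\le C\|m_x(u^S-u^0)\|_{H^1}.$$
The weighted bounds that led to \eqref{energy} now give \eqref{H1}.

\smallskip
{\em Step 3. Comparison.} Let $d=u^\eps-u_b^N$ in $\Om$. Since $u_b^N$ is a shear flow, $\cS(1_\Om u^N_b\otimes u^N_b)=0$. Hence $d-\cT d=u^S-u^N_b+\cS G$ in $\Om$, where
$$G=1_\Om\big(d\otimes(u_b^N-u^0)+(u_b^N-u^0)\otimes d+d\otimes d\big)+1_{R^\eps}\,q\otimes q.$$
On unit squares, $\|d\|_{L^4}^2\le C\|d\|_{L^2}\|d\|_{H^1}$. Therefore
$$\|m_xG\|_{L^2(\Om)}\le C|\phi|\big(\delta^{1/2}+\min(b,1)\big)\|m_xd\|_{L^2(\Om)}.$$
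The layer $R^\eps$ is covered by the curves $\Gamma^\eps+\tau e_2$, $0<\tau<\eps$, on which $H^1$ fields have $L^4$ traces with uniform bounds. By \eqref{H1},
$$\|G\|_{L^2(R^\eps\cap\{|x_1-x|<1\})}\le C\eps^{3/2}S(x/\eps).$$
Finally, $\cN_1(x\mapsto\|m_xf\|_{L^2(\Om)})$ is equivalent to $\|f\|_*$. The boundedness of $I-\cT$ gives \eqref{red2}. The boundedness of its inverse gives \eqref{red1}, after the small multiple of $\|m_xd\|_{L^2(\Om)}$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Under \eqref{B}, combine \eqref{red1} for $b=0$ with \eqref{uS}, \eqref{energy} and Proposition \ref{stokes}(i). This gives $\|u^\eps-u^0\|_*\le CA\eps$. Under the hypotheses of (i), $s_L$ or its replacement from Remark \ref{friction} is bounded. The last estimate then applies to all translates of $\om$, and together with \eqref{H1} it proves (i).

Conversely, for $\phi\neq0$ and $\lambda>0$, Proposition \ref{stokes}(ii), \eqref{energy} and \eqref{red2} give
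$$\cN_H(s_H)\le C_\lambda\big(1+\eps^{-1}\|u^\eps-u^0\|_*+\eps^{1/2}\cN_H(s_H)\big).$$
The last term is finite, and is absorbed for small $\eps$. This proves \eqref{B}.
\end{proof}

\section{Analysis of the boundary layer}\label{s4}

From now on $\om$ is stationary and ergodic, and constants may depend on its law. The solutions and suprema that we use are Borel functions of $\om$, as one sees by penalizing the constraints in a fixed Hilbert space.

\subsection{The effective slip length}

We define $\alpha$ by the subadditive method of Dal Maso and Modica \cite{DM}. For a bounded interval $I$, let $\cV(I)$ be the space of tangent fields $\na^\perp\Phi$, where $\Phi\in H^2(\{y_2>\om(y_1)\})$ vanishes on $\Gamma$ and outside $\{y_1\in I,\ y_2<|I|\}$. Set
$$\mu_\ell(I)=\sup_{w\in\cV(I)}\Big(2\int_\Sigma w_1-\|w\|_a^2\Big)=\sup_{0\ne w\in\cV(I)}\frac{(\int_\Sigma w_1)^2}{\|w\|_a^2}.$$
This quantity is positive, nondecreasing in $I$ and $\ell$, and superadditive over adjacent intervals. Kingman's theorem \cite{Ki} gives, almost surely,
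\begin{equation}\label{kingman}
\lim_{L\to\infty}\frac{\mu_\ell((0,L))}L=\alpha(\ell):=\sup_{L\ge1}\frac{\E\,\mu_\ell((0,L))}L .
\end{equation}
The limit is constant because, by monotonicity in $I$, it is invariant under all translations.

By Lemma \ref{trace}, $\mu_\ell(I_L(t))\le CLs_L(t)$. By Birkhoff's theorem, $2\E s_L(0)^2\le\cN_L(s_L)^2$ almost surely. So $\alpha(\infty)<\infty$ if \eqref{B} holds almost surely. By Remark \ref{friction}, $\alpha(\ell)\le C(1+\ell)$ in all cases.

\begin{lemma}\label{cont}
The function $\alpha$ is continuous on $[0,\infty]$. If $\alpha(\ell_0)<\infty$, then almost surely \eqref{kingman} is uniform in $\ell\in[0,\ell_0]$.
\end{lemma}

\begin{proof}
For $0<\ell<\ell'<\infty$, we have $\mu_\ell\le\mu_{\ell'}\le(\ell'/\ell)\mu_\ell$. Moreover $\mu_\ell(I)$ increases to $\mu_\infty(I)$ as $\ell\to\infty$, so $\alpha(\ell)\to\alpha(\infty)$ by exchanging suprema. It remains to treat $\ell\to0$.

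Let $d$ be the regularized distance to $\Gamma$ \cite{St}. It is comparable to $y_2-\om(y_1)$, and $|\na d|+d|\na^2d|\le C$. Hardy's inequality on vertical lines gives, for $w\in\cV(I)$,
$$\int\frac{|w|^2}{(d+\ell)^2}+\int\frac{\Phi^2}{(d+\ell)^4}\le C\|w\|_a^2 .$$
Take $\chi=\theta(\ln d/\ln\ell)$, where $\theta$ is smooth, $0\le\theta\le1$, $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$. Then $\chi\circ w$ vanishes near $\Gamma$, and $\|\chi\circ w\|_a\le(1+C/|\ln\ell|)\|w\|_a$. The field $w-\chi\circ w$ vanishes for $d\ge\sqrt\ell$, so its integral on $\Sigma$ is at most $C|I|^{1/2}\ell^{1/4}\|w\|_a$. Hence
$$\alpha(\ell)^{1/2}\le(1+C/|\ln\ell|)\,\alpha(0)^{1/2}+C\ell^{1/4}.$$

For the last assertion, apply \eqref{kingman} to rational $\ell$ and to $\ell_0$. The convergence is then uniform, since the functions are monotone in $\ell$ and the limit is continuous.
\end{proof}

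\subsection{Behaviour far from the wall}

\begin{proposition}\label{limit}
Assume that $\ell_0<\infty$, or that $\ell_0=\infty$ and \eqref{E} holds almost surely. Then, almost surely,
$$\sup_{\ell\le\ell_0}\tn{v-\alpha(\ell)\Pi(y_2/H)e_1}\to0\qquad\text{as }H\to\infty.$$
\end{proposition}

\begin{proof}
Let $X_L(t)=\sup_{\ell\le\ell_0}|L^{-1}\mu_\ell((t,t+L))-\alpha(\ell)|$ and $Y_j=\sup_{L\ge j}\min(X_L,1)$. By Birkhoff's theorem, $\cN_L(Y_j)^2\to2\E Y_j(0)^2$ as $L\to\infty$. This limit tends to $0$ as $j\to\infty$, by Lemma \ref{cont}. Thus, almost surely,
\begin{equation}\label{XL}
\cN_L(\min(X_L,1))\to0.
\end{equation}
Fix a wall satisfying \eqref{XL} and \eqref{E}, using Remark \ref{friction} if $\ell_0<\infty$. Fix a sequence $H\to\infty$ and values $\ell=\ell(H)\le\ell_0$, and write $\alpha=\alpha(\ell)$.

Call a sequence of functions $f=f_H$ {\em negligible} if $\cN_H(f)\to0$. By \eqref{E} and \eqref{conv}, $\limsup_H\cN_H((S-M)_+)\to0$ as $M\to\infty$. Consequently,
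\begin{equation}\label{vitali}
|f|\le CS\quad\text{and}\quad\cN_H(\min(|f|,1))\to0\quad\Longrightarrow\quad f\text{ is negligible}.
\end{equation}
This applies to $r_\chi$. Indeed, $r_\chi\le C_\chi S$, and by Proposition \ref{stokes}(i),
$$\cN_H(\min(r_\chi,1))^2\le H^{-1/2}\cN_H(S^{1/2})\,\cN_H(n_\chi)\to0.$$

{\em Step 1. The energy has density $\alpha$.} Fix $0<\tau\le\frac12$ and $0<\eta\le\frac14$. Let $I=(t,t+\tau H)$ and $I'=(t-\eta H,t+(\tau+\eta)H)$. For $w\in\cV(I)$, \eqref{BL} gives
$$2\int_\Sigma w_1-\|w\|_a^2=2a(v,w)-\|w\|_a^2\le\mathsf e(I).$$
So $\mu_\ell(I)\le\mathsf e(I)\le CHS(t)$, and likewise for $I'$. By \eqref{XL} and \eqref{vitali}, the functions $\mu_\ell(I)/H-\alpha\tau$ and $\mu_\ell(I')/H-\alpha(\tau+2\eta)$ of $t$ are negligible.

Take cut-offs with values in $[0,1]$: $\chi\in C_c^\infty(-\eta,\tau+\eta)$ equal to $1$ on $[0,\tau]$, and $\theta$ equal to $1$ on $(-\infty,\tau/2]$ and to $0$ on $[\tau,\infty)$. The field $w=(\chi_t\,\theta(y_2/H))\circ v$ lies in $\cV(I')$, and $\|w\|_a^2\le\int\chi_t^2\,d\mathsf e+C_{\tau,\eta}Hr_\chi$. By \eqref{balance},
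$$\mu_\ell(I')\ge\int(2\chi_t-\chi_t^2)\,d\mathsf e-C_{\tau,\eta}Hr_\chi\ge\mathsf e(I)-C_{\tau,\eta}Hr_\chi .$$
Since $\eta$ is arbitrary, $\mathsf e(I)/H-\alpha\tau$ is negligible.

\smallskip
{\em Step 2. The trace has mean $\alpha$.} Let $\chi\in C_c^\infty(\R)$. Replacing $\chi$ by a step function of mesh $\tau$ changes $H^{-1}\int\chi_t\,d\mathsf e$ by at most $C_\chi\tau S$. Step 1 and \eqref{balance} therefore show that
\begin{equation}\label{weak}
t\mapsto\frac1H\int_\Sigma\chi_t\,(v_1-\alpha)\quad\text{is negligible}.
\end{equation}
By \eqref{conv} and the bound $\cN_H(\bar v_H)\le CA$, the norm $\cN_H$ of this function is at most $C(A+\alpha)\sup_t\jb t^{7/4}|\chi(t)|$. By approximation, \eqref{weak} extends to all continuous $\chi$ with $\chi(t)=O(\jb t^{-2})$.

\smallskip
{\em Step 3. Conclusion.} Fix $\eta\in(0,1)$, and apply Lemma \ref{poisson} at height $h=\eta H$ to the stream function $\Psi-\alpha y_2(1-y_2/H)^2$. Its velocity is $v-\alpha\Pi(y_2/H)e_1$. The first column of $P_h$ acts on $v_1-\alpha$, and gives a negligible term by Step 2. Since $v_2=-\pa_1\Psi$, an integration by parts bounds the other two terms by $Ch^{-1}p_h*v^\sharp\le C_\eta H^{-1}p_H*\bar v_H$. This is negligible too. Finally,
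$$\tn{v-\alpha\Pi(y_2/H)e_1}^2\le\int_0^1\cN_H\big(v(\cdot,\eta H)-\alpha\Pi(\eta)e_1\big)^2d\eta .$$
By Proposition \ref{stokes}(i), the integrand is $O(\eta^{-1/2})$ uniformly in $H$. Dominated convergence ends the proof.
\end{proof}

\subsection{Dependence on the wall}

For bounded $f:\R\to\R^2$, let $v^f=\na^\perp\Psi^f\in\cV_{uloc}$ solve $a(v^f,w)=F_f(w):=\int_\Sigma f\cdot w$. Thus $v^{e_1}=v$ and $v^{e_2}=0$. The following estimate holds above a random scale, in the spirit of large-scale regularity theory \cite{AS,HPZ}.

\begin{lemma}\label{local}
Let $M(t)=C_1\operatorname*{ess\,sup}_{t'}\rho(t')^2/\jb{t'-t}$, with $C_1=C_1(K)$ large. For $r\ge M(t)$,
$$E(r):=\int_{Q_r(t)}|\na v^f|^2+\int_{t-r}^{t+r}\frac{((v^f)^\sharp)^2}\rho\le Cr^{3/2}\int\jb{t'-t}^{-3/2}\rho|f|^2\,dt'.$$
\end{lemma}

\begin{proof}
Take $t=0$, and write $w=v^f$, $\Phi=\Psi^f$. For $r\ge1$, let $\chi$ be a cut-off between $Q_r(0)$ and $Q_{2r}(0)$, with $|\na\chi|^2\le C\chi r^{-2}$ and $|\na^2\chi|\le Cr^{-2}$. Then
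$$D(\chi\circ w)=\chi D(w)+T_1,\qquad D(\chi^2\circ w)=\chi^2D(w)+2\chi T_1+\chi T_2,$$
where $|T_1|+|T_2|\le C(r^{-1}|w|+r^{-2}|\Phi|)1_{Q_{2r}}$. It follows that
$$\|\chi\circ w\|_a^2=F_f(\chi^2\circ w)+2\int|T_1|^2-2\int\chi D(w):T_2 .$$
We have $\|\Phi\|_{L^2(Q_{2r})}\le Cr\|w\|_{L^2(Q_{2r})}$. Using \eqref{hardyw} and the inequalities of Korn and Young, we obtain
$$E(r)\le C\|\chi\circ w\|_a^2\le C\int_{-2r}^{2r}\rho|f|^2+Cr^{-2}\|w\|_{L^2(Q_{2r})}^2 .$$
By \eqref{pb}, $|w(\cdot,h)|^2\le Cp_h*(w^\sharp)^2$. So the last term is at most $C\int p_r(w^\sharp)^2$.

Multiply by $r^{-5/2}$ and integrate over $r\ge r_0$, where $r_0\ge M(0)$. With $\varpi(t')=r_0+|t'|$, this gives
$$r_0^{-3/2}E(r_0)+\int\varpi^{-3/2}\frac{(w^\sharp)^2}\rho\le C\int\varpi^{-3/2}\rho|f|^2+Cr_0^{-1/2}\int\varpi^{-2}(w^\sharp)^2 .$$
The last integral is finite because $w\in\cV_{uloc}$. Since $\rho\le(r_0\varpi/C_1)^{1/2}$, it is absorbed on the left when $C_1$ is large.
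\end{proof}

Set $\Lambda_t(f)^2=M(t)^2\int\jb{t'-t}^{-3/2}\rho|f|^2\,dt'$. For each fixed $T\geq1$, the lemma implies
\begin{equation}\label{Lam}
\|\Psi^f\|_{H^2(Q_{T+1}(t))}+\|f\|_{L^2(t-T-1,t+T+1)}\le C_T\Lambda_t(f).
\end{equation}

\begin{lemma}\label{sens}
Let $\om$ and $\tilde\om$ agree outside $(t-T,t+T)$, and mark with a tilde the objects attached to $\tilde\om$. There is a bilinear form $B_t$ on bounded fields such that
$$|B_t(f,k)|\le C_T\tilde\Lambda_t(f)\Lambda_t(k),\qquad B_t(e_2,e_1)=0,$$
and $\int_\Sigma f\cdot(\tilde v-v)=B_t(f,e_1)$ whenever $f(t')=O(\jb{t'}^{-2})$.

If moreover $\tilde\om\le\om$, and extension by zero embeds $(\cV,a)$ isometrically in $(\tilde\cV,\tilde a)$, then
\begin{equation}\label{lens}
B_t(e_1,e_1)\ge2\int_{\tilde\om<y_2<\om}|D(\tilde v)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be a cut-off equal to $1$ near $[t-T,t+T]\times[-1,0]$, supported in $\{|y_1-t|<T+1,\ y_2<1\}$. Put $\chi=1-\theta$ and $\mathsf Cw=D(\chi\circ w)-\chi D(w)$. Define
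$$B_t(f,k)=F_k(\theta\circ\tilde v^f)-F_f(\theta\circ v^k)+2\int\big(D(v^k):\mathsf C\tilde v^f-D(\tilde v^f):\mathsf Cv^k\big).$$
All terms are local, so the bound follows from \eqref{Lam}. Also $B_t(e_2,e_1)=0$, because $F_{e_2}$ vanishes on compactly supported fields.

Suppose that $f$ and $k$ have compact support. Then the solutions have finite energy, with $\chi\circ\tilde v^f\in\cV$ and $\chi\circ v^k\in\tilde\cV$. The last term of $B_t$ equals
$$a(v^k,\chi\circ\tilde v^f)-\tilde a(\tilde v^f,\chi\circ v^k)=F_k(\chi\circ\tilde v^f)-F_f(\chi\circ v^k).$$
By symmetry of $\tilde a$, we deduce $B_t(f,k)=F_k(\tilde v^f)-F_f(v^k)=F_f(\tilde v^k-v^k)$. In the nested case, this gives
$$B_t(f,f)=\|\tilde v^f-v^f\|_{\tilde a}^2\ge2\int_{\tilde\om<y_2<\om}|D(\tilde v^f)|^2.$$
By Lemma \ref{weighted}, if the data converge pointwise and boundedly, the solutions converge in $H^1_{loc}$ and stay bounded in $H^1_{uloc}$. The remaining assertions follow by truncating the data.
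\end{proof}

\section{Estimates for the Navier law}\label{s5}

\subsection{Proof of Theorem \ref{th2}}

Assume (i). Then \eqref{B} holds, so $\alpha(\infty)<\infty$ and $\tn z\to0$. By \eqref{uN}, \eqref{uS} and Proposition \ref{limit},
$$\sup_\lambda\|u^S-u^N_{\eps\alpha(\lambda/\eps)}\|_*=o(\eps).$$
Now \eqref{red1} gives (ii). With Remark \ref{friction}, the same argument covers $\lambda\le\ell_0\eps$ for every ergodic wall.

Assertion (ii) implies (iii) with $\beta=\alpha(\infty)$, by Lemma \ref{cont}.

Assume (iii). Theorem \ref{th1}(ii) gives \eqref{B}. By \eqref{red2} and \eqref{energy}, $\tn{v-\beta\Pi(y_2/H)e_1}\to0$. So the function $n$ of Proposition \ref{stokes}(ii) is at most $C\beta$ plus a negligible function. The function $H^{-1/2}S$ is negligible as well. Hence $\cN_H((s_H-M)_+)\to0$ for some finite $M$, which proves (i). \qed

\subsection{The upper bound in Theorem \ref{th3}}

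We combine Lemma \ref{sens} with a martingale inequality. Resampling of the wall was used in \cite{GV}, and the passage from local sensitivity to fluctuation bounds is standard in homogenization \cite{GO,HLZ}.

Let $p>2$, and write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$. By Proposition \ref{examples}(iii), $M(t)$ has moments of all orders: bound the supremum defining $M(t)^p$ by a sum over unit intervals. For deterministic $f$, the inequalities of H\"older and Minkowski give
\begin{equation}\label{mom}
\|\Lambda_t(f)\|_p^2\le C_p\int\jb{t'-t}^{-3/2}|f|^2\,dt'.
\end{equation}
By \eqref{Lam} and \eqref{pb}, the moments of $\|\Psi\|_{H^2(Q_1(t))}$, and of $v(y)$ for $y_2\ge1$, are therefore bounded uniformly in $H$ and $\ell$.

\smallskip
{\em Step 1. Fluctuations.} Let $X=\int_\Sigma f\cdot v$, with $f(t)=O(\jb t^{-2})$. For $j\in\Z$, let $\mathcal F_j$ be generated by $\om|_{(-\infty,j]}$, and let $\mathcal G_j$ be generated by $\om$ outside $(j-1,j+\kappa)$. The tail field is trivial, so
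$$X-\E X=\sum_jd_j,\qquad d_j=\E[X|\mathcal F_j]-\E[X|\mathcal F_{j-1}].$$
Since $\om|_{[j+\kappa,\infty)}$ is independent of $\mathcal F_j$, the variable $\E[X|\mathcal G_j]$ has the same conditional expectation given $\mathcal F_j$ as given $\mathcal F_{j-1}$. Let $\tilde\om$ be a conditionally independent copy of $\om$ given $\mathcal G_j$. By Lemma \ref{sens} and \eqref{mom},
$$\|d_j\|_p^2\le4\|X-\E[X|\mathcal G_j]\|_p^2\le4\|X-\tilde X\|_p^2\le C_p\int\jb{t-j}^{-3/2}|f|^2\,dt.$$
Burkholder's inequality yields $\|X-\E X\|_p^2\le C_p\sum_j\|d_j\|_p^2\le C_p\|f\|_{L^2}^2$.

We apply this to the Poisson formula. Its kernel has $\|P_h\|_{L^2}^2\le C/h$, and its term in $\Psi/H$ is $O(1/H)$ in $L^p(\Prob)$. Thus
\begin{equation}\label{fluct}
\|v(t,h)-\E v(t,h)\|_p\le C_ph^{-1/2},\qquad1\le h<H.
\end{equation}

{\em Step 2. The mean.} By stationarity, $\E\Psi$ depends only on $y_2$. Hence $\E v(\cdot,0)=\alpha_He_1$ for some constant $\alpha_H$, and Lemma \ref{poisson} gives
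$$\E v(t,h)=\alpha_H\Pi(h/H)e_1+O(1/H).$$
Let $v'$ be the boundary layer in the channel of height $2H$, with the same $\ell$. Take $\chi=\chi_0(\cdot/H)$, where $\chi_0\in C_c^\infty((-1,1)^2)$ is independent of $y_2$ near $y_2=0$ and $\int_\Sigma\chi_0=1$. Then, with norms in $L^2(Q_H(0))$,
$$\Big|\int_\Sigma\chi(v_1'-v_1)\Big|=|a(v,\chi\circ v')-a(v',\chi\circ v)|\le\frac CH\big(\|\na v\|\|v'\|+\|\na v'\|\|v\|\big).$$
We have $\E\|\na v\|^2\le CH$ by \eqref{energy} and \eqref{srho}, and $\E\|v\|^2\le CH^2$. The same holds for $v'$. Taking expectations, $|\alpha_{2H}-\alpha_H|\le CH^{-1/2}$. By \eqref{weak} and Birkhoff's theorem, $\alpha_{2^jH}\to\alpha(\ell)$ as $j\to\infty$. Therefore
\begin{equation}\label{bias}
|\alpha_H-\alpha(\ell)|\le CH^{-1/2}.
\end{equation}

{\em Step 3. Conclusion.} Let $Y(t)=H^{-1}\int_0^H|v(t,h)-\alpha(\ell)\Pi(h/H)e_1|^2dh$. By \eqref{fluct} and \eqref{bias},
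$$\Big\|\int_0^1Y\Big\|_{p/2}\le C_p\frac{\ln H}H .$$
The maximal ergodic inequality in $L^{p/2}$ gives the same bound for $\sup_{r\ge H}r^{-1}\int_{-r}^rY$, which is $\tn{v-\alpha(\ell)\Pi(y_2/H)e_1}^2$. Together with \eqref{srho}, it also bounds all moments of $\cN_H(s_H)$, uniformly in $H$. We conclude with \eqref{uN}, \eqref{uS}, \eqref{energy} and \eqref{red1}. \qed

\subsection{The lower bound in Theorem \ref{th3}}

{\em Step 1. The wall.} Following the idea of Filonov's example \cite{Co}, let
$$W(t)=\frac1{2\pi}\sum_{k\ge1}2^{-5k/4}\sin(2\pi2^kt).$$
Then $W\in C^1$ and $|W|<1/8$. The function $V_W$, defined like $V$ with $W$ in place of $\om$, is infinite everywhere. To see this, take a Schwartz function $\vartheta$ whose Fourier transform is supported in $(\pi,4\pi)$ and equals $1$ at $2\pi$. For every $k\geq1$, Cauchy--Schwarz gives
$$\tfrac12\,2^{-k/4}=\Big|\int\big(W'(t+2^{-k}\tau)-W'(t)\big)\vartheta(\tau)\,d\tau\Big|\le C2^{-k/2}V_W(t)^{1/2}.$$

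Let $\cP$ be the set of points of a unit Poisson process that have no other point within distance $3$. Give them independent fair marks $\xi_x\in\{0,1\}$. Choose $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$, and a nonzero $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\varphi\le\frac14$. Set
$$\om(t)=-\frac12+\sum_{x\in\cP}\big((\zeta W)(t-x)-\xi_x\varphi(t-x)\big).$$
This process satisfies the assumptions of Theorem \ref{th3}. For $x\in\cP$, we have $V=\infty$ on $(x-\frac12,x+\frac12)$. By Lemma \ref{hardy}, tangent fields vanish on this part of the wall. Changing $\xi_x$ from $0$ to $1$ is thus the nested case of Lemma \ref{sens}, for every $\ell$.

Whatever the marks, $\rho(t)\le C(1+\operatorname{dist}(t,\cP))^2$. Call $x\in\cP$ {\em regular} if
$$(1+\operatorname{dist}(t,\cP))^2\le C_2\jb{t-x}^{1/4}\quad\text{for all }t.$$
The gaps of $\cP$ have exponential tails. By the Borel--Cantelli lemma, regular points have positive intensity once $C_2$ is large. At such a point, for all marks,
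\begin{equation}\label{reg}
M(x)\le C,\qquad\Lambda_x(f)^2\le C\int\jb{t-x}^{-5/4}|f|^2\,dt.
\end{equation}

{\em Step 2. Each regular mark has a definite effect.} We claim that $B_x(e_1,e_1)\ge c>0$ for all large $H$, uniformly in $\ell$ and in the configuration, provided $x$ is regular.

Suppose not, and translate $x$ to $0$. By \eqref{lens}, along a sequence with $H\to\infty$, $D(\tilde v)$ tends to $0$ in $L^2$ of the fixed open set between the two walls. By \eqref{BL}, the field $\tilde v+(y_2)_+e_1$ solves the homogeneous Stokes system, below height $H$, in the fixed connected open set
$$\mathcal O=\{y_2>0\}\cup\{|y_1|<1,\ y_2>\tilde\om(y_1)\}.$$
By Lemma \ref{local} and \eqref{reg}, $\int_{\tilde Q_r(0)}|\na\tilde v|^2\le Cr^{3/2}$ for $r\ge1$. So a subsequence of $D(\tilde v+(y_2)_+e_1)$ converges weakly in $L^2_{loc}(\mathcal O)$. The limit is biharmonic, hence analytic, and it vanishes on an open set. It is therefore zero. Then $D(\tilde v)$ converges weakly to a nonzero constant in the upper half-plane. This contradicts the bound $Cr^{3/2}$ for large $r$, and proves the claim.

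\smallskip
{\em Step 3. The variance.} By Lemma \ref{poisson}, $v_1(0,h)=X+O(1/H)$ in $L^2(\Prob)$, where $X=\int_\Sigma f\cdot v$ and $|f|+h|f'|\le C/h$. Moreover $f_1\ge c/h$ on $[h,2h]$ if $h\le c_1H$ with $c_1$ small.

Let $x\in[h,2h]$ be regular, and let $\Delta_xX$ be the change of $X$ when $\xi_x$ goes from $0$ to $1$. We have $|f(t)-f(x)|\le Ch^{-1}\min(1,|t-x|/h)$. Lemma \ref{sens}, \eqref{reg} and Step 2 give
$$\Delta_xX=f_1(x)B_x(e_1,e_1)+B_x(f-f(x),e_1)\ge ch^{-1}-Ch^{-9/8}.$$
Given $\cP$, the variables $2\xi_x-1$ are centred and orthonormal. By Bessel's inequality,
$$\operatorname{Var}X\ge\frac14\,\E\sum_{x\in\cP}\E[\Delta_xX|\cP]^2\ge\frac ch$$
for $h_0\le h\le c_1H$, with $h_0$ a large constant. The same bound holds for $\operatorname{Var}v_1(0,h)$.

By Birkhoff's theorem, almost surely and for all $\beta\in\R$ at once,
$$\tn{v-\beta\Pi(y_2/H)e_1}^2\ge\frac2H\int_{h_0}^{c_1H}\operatorname{Var}v_1(0,h)\,dh\ge c\,\frac{\ln H}H .$$
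Combining this with \eqref{uN}, \eqref{uS}, \eqref{energy} and \eqref{red2}, we obtain
$$\inf_{b\ge0}\|u^\eps-u_b^N\|_*\ge c\,\eps^{3/2}|\ln\eps|^{1/2}-C\eps^{3/2}\cN_H(s_H).$$
Since $\E\,\cN_H(s_H)\le C$, Theorem \ref{th3} is proved. \qed

\end{document}
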